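\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{example}{Example}
\newcommand{\F}{\mathrm{GF}(2)}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cork}{\operatorname{cor}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}
\title{Circular-Shift Linear Network Codes with Arbitrary Block Lengths and Near-Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Circular-shift linear network coding (LNC) processes $L$-bit data units by rotations and additions. For odd $L$, under a condition on the order of $2$ modulo $L$, a multicast network with $N$ receivers is known to have a circular-shift solution at rate $\phi(L)/L$. We remove the condition and replace the redundancy $L-\phi(L)$ by one that does not grow with $L$. For every odd $L$, fewer than $2N$ redundant bits suffice, at degree $O(N\log(NL))$. For every $L$, odd or even, and networks of coding depth $h$, the redundancy $h(N-1)$ suffices at degree $1$, and $h\log_2N$ suffices at degree above $\log_2N$. We prove the first two bounds optimal up to a power of $\log N$ (the first among cyclic source encoders), and the third up to a constant. For $N\ge6$, the rate guaranteed on all networks tends to $1$ exactly when the odd part of $L$ tends to infinity. The converses use multicast networks whose scalar linear solutions need a field of size $\Omega(N/\log^4N)$, where the previous lower bound was $\Omega(\sqrt N)$.
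\end{abstract}

\section{Introduction}
In a multicast network, a source delivers $\omega$ data units to each of $N$ receivers through a directed acyclic multigraph whose edges carry $L$ bits. Circular-shift linear network coding (LNC) forms every outgoing data unit by rotating incoming ones and adding the results. Its \emph{degree} $\delta$ bounds the number of rotations of one incoming unit that enter one outgoing unit. Such codes cannot in general operate at rate $1$ \cite{Tang}, so each source data unit has only $L'\le L$ bits. We call $L-L'$ the \emph{redundancy}.

When $L$ is a large prime with primitive root $2$, redundancy $1$ is attainable \cite{Rotate,Tang}. Sun, Tang, Li, Yang and Long \cite{Sun} treated general odd $L$. Let $m_L$ be the order of $2$ modulo $L$, and let $K_\delta$ count the distinct sums of at most $\delta$ $L$-th roots of unity over $\F$. Their main theorem gives a solution of degree $\delta$ with
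\begin{equation}\label{eq:old}
L'=\phi(L)\qquad\text{provided that}\qquad m_LK_\delta/\phi(L)>N .
\end{equation}
For composite $L$ this redundancy is at least $\sqrt L$, and it can be most of the block.

Natarajan and Joy \cite{NJ} later recast these codes over ideals of group algebras. Their framework permits any ideal over whose component fields the network is solvable. It bounds the degree by the covering radius of the annihilator, which is close to $L/2$ when the redundancy is bounded. Ref.~\cite{Jin} reached rate $1$ by adding projections to the local encoding kernels, which leaves the class studied here. For rank-metric codes, Chen, Li, Zhai and Sun \cite{Chen} retained all irreducible factors of $x^L-1$ of large degree, with full multiplicity, and noted that for odd $L$ only boundedly many bits are lost. We select factors in the same way.

This paper asks how small the redundancy can be at low degree. Logarithms are to base $2$, and $L=2^aL_0$ with $L_0$ odd. The contributions and the organization are as follows.
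\begin{itemize}
\item Section III gives solutions for all block lengths. Redundancy below $2^{a+1}N$ is attained on every network at degree $O(N\log(NL_0))$. On networks of coding depth $h$, redundancy $h(N-1)$ is attained at degree $1$, and $h\lfloor\log N\rfloor$ at degree above $\log N$.
\item Section IV constructs networks with no scalar linear solution over any field of size at most $cN/\log^4N$. Thus the classical sufficient condition $q>N$ \cite{KM,Ho} is tight up to a power of $\log N$. To our knowledge the best previous lower bound was $\Omega(\sqrt N)$ \cite{FRT,LL}. That order suffices for $\omega=2$ \cite{FS}, and whether it always suffices was an open question \cite{FSbook,Anderson}. We deduce lower bounds on the redundancy for odd $L$.
\item Section V shows that the two bounds in terms of $h$ are optimal, up to a factor $O(\log^5N)$ and up to a constant, respectively. It also characterizes the sequences of block lengths along which all networks with $N$ receivers approach rate $1$ uniformly.
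\end{itemize}
The longer proofs are collected in the Appendix.

\section{Preliminaries}
We use the model of \cite{Sun}. The source $s$ has $\omega$ outgoing edges, and every other node has an incoming edge. Each receiver $t$ has $\omega$ incoming edges and is reached from $s$ by $\omega$ edge-disjoint paths. A \emph{coding edge} is an edge whose tail has at least two incoming edges. The \emph{depth} of the network is the largest number of coding edges on a directed path.

Identify $L$-bit row vectors with elements of $R_L=\F[x]/(x^L-1)$, so that a circular shift is multiplication by $x$. A circular-shift code of degree $\delta$ assigns to every adjacent pair $(d,e)$ of edges a local encoding kernel $k_{d,e}\in\F[x]$ with at most $\delta$ nonzero terms. Edge $e$ then carries $\mathbf m_e=\sum_d\mathbf m_dk_{d,e}$. The code determines $\omega\times\omega$ transfer matrices $\M_t$ over $\F[x]$ with
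\[
[\mathbf m_e]_{e\in\mathrm{In}(t)}=[\mathbf m_e]_{e\in\mathrm{Out}(s)}\M_t .
\]
Together with an $\omega L'\times\omega L$ binary source encoding matrix $\mathbf G_s$, it is an \emph{$(L',L)$ solution} if $\mathbf u\mapsto(\mathbf u\mathbf G_s)\M_t$ is injective for every $t$. We call $\mathbf G_s$ \emph{cyclic} if $\mathbf G_s=\mathbf I_\omega\otimes\mathbf G$ and the rows of $\mathbf G$ span a cyclic code. The source encoding matrix of \cite{Sun} is cyclic.

The letter $f$ always denotes an irreducible binary polynomial, and $\cork_f\M$ is the corank of $\M$ modulo $f$. Let $\lambda_t$ be the dimension over $\F$ of the kernel of $\M_t$ on $R_L^\omega$. This kernel meets the row space of $\mathbf G_s$ trivially. It contains $\mathbf v\,(x^L-1)/f$ whenever $f\mid x^L-1$ and $\mathbf v\M_t\equiv0\pmod f$. Every $(L',L)$ solution therefore satisfies
\begin{equation}\label{eq:loss}
\omega(L-L')\ \ge\ \lambda_t\ \ge\sum_{f\mid x^L-1}\deg f\cdot\cork_f\M_t\qquad\text{for all }t .
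\end{equation}

\begin{lemma}[\cite{KM,Ho}]\label{lem:poly}
Let $k_{d,e}$ be an indeterminate when $e$ is a coding edge, and $1$ otherwise. Then $P=\prod_t\det\M_t$ is a nonzero polynomial over $\F$ of degree at most $N$ in each indeterminate.
\end{lemma}
\begin{proof}
Each indeterminate enters $\M_t$ linearly, through a term of rank at most one, so $\det\M_t$ has degree at most $1$ in it. Set the indeterminates along $\omega$ edge-disjoint paths to $t$ equal to $1$, and the others to $0$. Then $\M_t$ is a permutation matrix, so $\det\M_t\ne0$.
\end{proof}

\section{Circular-shift LNC over Arbitrary Block Lengths}
\subsection{General Framework}
Let $\mathcal F$ be a set of irreducible factors of $x^{L_0}-1$. Say that a set $\mathcal K$ of polynomials is \emph{evasive} for $\mathcal F$ if, for all choices of sets $B_f\subseteq\F[x]/(f)$ with $|B_f|\le N$, some $k\in\mathcal K$ satisfies $k\bmod f\notin B_f$ for every $f\in\mathcal F$.

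\begin{lemma}\label{lem:frame}
If $\mathcal K$ is evasive for $\mathcal F$, then every network with $N$ receivers has a $(2^a\sum_{f\in\mathcal F}\deg f,\,L)$ solution with kernels in $\mathcal K\cup\{1\}$ and cyclic $\mathbf G_s$.
\end{lemma}
\begin{proof}
Substitute elements of $\mathcal K$ for the indeterminates of $P$, one at a time, keeping $P$ nonzero over each field $\F[x]/(f)$, $f\in\mathcal F$. At each step at most $N$ residues modulo $f$ are forbidden, so this is possible. In the end every $\det\M_t$ is coprime to $g=\prod_{f\in\mathcal F}f^{2^a}$, which divides $x^L-1$. The cyclic code $I$ generated by $(x^L-1)/g$ has dimension $\deg g$ and is annihilated by $g$. Hence $\M_t$ is invertible on $I^\omega$.
\end{proof}

\subsection{Redundancy Independent of the Network}
The Chinese remainder theorem makes $\F[x]$ evasive for the factors with $2^{\deg f}>N$, but it yields kernels with up to $L_0$ terms. A union bound over a smaller $\mathcal K$ can fail, because $\sum_fN2^{-\deg f}$ may exceed $1$. We use a sieve instead.

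\begin{lemma}\label{lem:sieve}
Let $M=\lceil\log(16NL_0)\rceil$. The polynomials of degree less than $27NM$ are evasive for the set of all factors $f$ of $x^{L_0}-1$ with $2^{\deg f}>N$.
\end{lemma}
The proof is in Appendix A.

\begin{theorem}\label{thm:free}
Let $r$ be the total degree of the irreducible factors $f$ of $x^{L_0}-1$ with $2^{\deg f}\le N$. Then $r<2N$, and every network with $N$ receivers has an $(L-2^ar,L)$ solution of degree $27N\lceil\log(16NL_0)\rceil$ with cyclic $\mathbf G_s$.
\end{theorem}
\begin{proof}
Combine Lemmas \ref{lem:frame} and \ref{lem:sieve}. The roots of the discarded factors lie in the fields $\mathrm{GF}(2^m)$ with $1\le m\le\log N$, so there are fewer than $2N$ of them.
\end{proof}

The condition in \eqref{eq:old} implies $2^{m_L}>N$, and then $L-r\ge\phi(L)$. If $L$ is odd and $2^{m_p}>N$ for every prime $p\mid L$, then $r\le1$. In particular, redundancy $1$ is attained for every odd $L$, prime or not, whose prime factors are all at least $N$.

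\subsection{Solutions of Small Degree}
The next construction is a binary convolutional network code \cite{KM,EF,FRT} padded with zeros. It is elementary; the new point, proved in Section V, is that it is essentially optimal. Let $\Delta$ be the least nonnegative integer with $\sum_{i=0}^\delta\binom{\Delta+1}i>N$. Thus $\Delta=N-1$ for $\delta=1$, and $\Delta=\lfloor\log N\rfloor$ for $\delta>\log N$.

\begin{theorem}\label{thm:pad}
For every $L>h\Delta$, every network with $N$ receivers and depth at most $h$ has an $(L-h\Delta,L)$ solution of degree $\delta$.
\end{theorem}
\begin{proof}
More than $N$ polynomials have degree at most $\Delta$ and at most $\delta$ terms. By Lemma \ref{lem:poly}, kernels can be chosen among them so that $\det\M_t\ne0$ in $\F[x]$ for all $t$. The entries of $\M_t$ have degree at most $h\Delta$. Let the source send polynomials of degree less than $L-h\Delta$. Then the received polynomials have degree less than $L$, so reduction modulo $x^L-1$ does not change them, and they determine the message.
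\end{proof}

\begin{example}
Take $N=7$, $h=2$ and $\delta=1$. For $L=105$, \eqref{eq:old} gives $L'=48$ and Theorem \ref{thm:pad} gives $L'=93$. For $L=128$, \eqref{eq:old} does not apply and Theorem \ref{thm:pad} gives $L'=116$.
\end{example}

For deep networks we also need a degree-$1$ bound free of $h$. The case $L_1=L$, $\mathcal D=\{L\}$ below is exactly \eqref{eq:old} with $\delta=1$.

\begin{proposition}\label{prop:mono}
Let $L_1$ be an odd divisor of $L$, and let $\mathcal D$ be a set of divisors of $L_1$ with
\[
N\sum_{j\in\mathcal D}\frac{\phi(j)}{j\,m_j}<1+\frac1{L_1}.
\]
Then every network with $N$ receivers has a degree-$1$ solution of block length $L$ at rate $\sum_{j\in\mathcal D}\phi(j)/L_1$. If $L_1\ge2^{6N}$ is a prime power, a rate of at least $1-L_1^{-1/(2N)}$ is attained.
\end{proposition}
\begin{proof}
Replacing $x$ by $x^{L/L_1}$ interleaves $L/L_1$ copies of a code, so we may assume $L=L_1$. There are $\phi(j)/m_j$ factors $f$ whose roots have order $j$. For each, a set $B_f$ excludes at most $NL_1/j$ of the $L_1+1$ polynomials $0,1,x,\dots,x^{L_1-1}$. These polynomials are thus evasive for the factors with $j\in\mathcal D$, and Lemma \ref{lem:frame} applies.

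For a prime power $L_1$, let $\mathcal D$ consist of the divisors $j>L_1^{1-1/(2N)}$. There are at most $1+(\log_3L_1)/(2N)$ of them, and each has $m_j>\log j\ge\frac12\log L_1$. The left side of the condition is at most $2N/\log L_1+1/\log3<1$. The discarded roots form a group of order at most $L_1^{1-1/(2N)}$.
\end{proof}

\section{Lower Bounds over Odd Block Lengths}
\subsection{Networks that Require Nearly Linear Field Size}
Let $D$ be a large integer, and put
\begin{equation}\label{eq:par}
b=\lceil2\log D\rceil,\qquad n=4b^2,\qquad w=2n,\qquad\theta=\frac b{2D}.
\end{equation}
We take $D$ large enough that $D\ge8b^3$. Then $2^b\ge nD$.

Label the edges of the complete bipartite graph $K_{n,n}$ by elements $\gamma_{ij}$ of an abelian group $A$. The cycle $u_{i_1}v_{j_1}\cdots u_{i_b}v_{j_b}$ is \emph{balanced} if $\prod_{l=1}^b\gamma_{i_lj_l}\gamma_{i_{l+1}j_l}^{-1}=1$, where $i_{b+1}=i_1$. Labelings with no balanced cycle were studied for maximally recoverable codes \cite{Gopalan,KLR}. A product condition around a cycle also underlies the Swirl network of \cite{Swirl}. We need to know that balanced cycles are frequent.

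\begin{lemma}\label{lem:cycle}
If $|A|\le D$, then for every labeling a uniformly random cycle of length $2b$ is balanced with probability at least $1/(2|A|)$.
\end{lemma}
The proof is in Appendix B.

Define a network $\mathcal B$ without receivers as follows. The $w$ edges of its source lead to nodes $u_1,\dots,u_n,v_1,\dots,v_n$. For each pair $(i,j)$, a node fed by $u_i$ and $v_j$ has a single outgoing edge, leading to a node $y_{ij}$. A receiver is attached by choosing a \emph{view}, a set of $w$ nodes each of which sends it one edge. We use two kinds of view.
\begin{itemize}
\item Fix a partition of $K_{n,n}$ into $n$ perfect matchings. A \emph{matching view} consists of the $y_{ij}$ on one of these matchings, together with all the $u_i$ or all the $v_j$. There are $2n$ such views.
\item A \emph{cycle view} consists of the $y_{ij}$ on a union of $4b$ vertex-disjoint cycles of length $2b$.
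\end{itemize}
Every view is reached by $w$ edge-disjoint paths. A \emph{random view} is obtained by choosing one of the two kinds with equal probability, and then a view of that kind uniformly.

A \emph{pattern} over $A$ is a choice of $\alpha_{ij},\beta_{ij}\in A\cup\{0\}$ for all $i,j$. It \emph{spoils} a matching view if, for some $y_{ij}$ in the view, either $\alpha_{ij}=0$ and the view contains the $v$'s, or $\beta_{ij}=0$ and it contains the $u$'s. It spoils a cycle view if it has no zero entry and one of the cycles is balanced for $\gamma_{ij}=\alpha_{ij}/\beta_{ij}$.

Suppose that $A$ is a multiplicative subgroup of a field, and that a scalar code has its kernels in $A\cup\{0\}$. Then $y_{ij}$ receives $\alpha_{ij}m_{u_i}+\beta_{ij}m_{v_j}$ for some pattern, where $m_{u_i},m_{v_j}$ are the source symbols. \emph{A spoiled view has a singular transfer matrix.} Indeed, a spoiled matching view does not see $m_{u_i}$ or does not see $m_{v_j}$. On a balanced cycle, the equations $m_{v_j}=-\gamma_{ij}m_{u_i}$ have a nonzero solution, and its extension by zeros is invisible to the cycle view.

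\begin{lemma}\label{lem:view}
If $|A|\le D$, every pattern spoils a random view with probability at least $\theta$.
\end{lemma}
\begin{proof}
A pattern with a zero entry spoils some matching view, which has probability $1/(4n)\ge\theta$.

Otherwise, let $p\ge1/(2D)$ be the probability in Lemma \ref{lem:cycle}. List the cycles of a uniform cycle view in random order, and let $X$ count the balanced ones. Each cycle is uniform. Given one of them, any other is uniform among the cycles disjoint from it, and these form a fraction at least $1-2b^2/n=1/2$ of all cycles. Hence $\mathbb EX=4bp$ and $\mathbb EX^2\le4bp+2(4bp)^2$, so
\[
\Pr(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\frac{4bp}{1+8bp}\ge\frac{2b}{D+4b}\ge2\theta .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:field}
There is a constant $c>0$ such that the following holds for all large $N$, with $D=\lfloor cN/\log^4N\rfloor$ and the parameters \eqref{eq:par}. Some network of depth $1$, with $N$ receivers and $\omega=w$, has this property. If $A$ is a multiplicative subgroup of a finite field and $|A|\le D$, then every scalar code with kernels in $A\cup\{0\}$ is singular at no fewer than $\theta N/2$ receivers.
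\end{theorem}
\begin{proof}
Attach $N$ independent random views to $\mathcal B$. By Lemma \ref{lem:view} and the Chernoff bound, a fixed pattern spoils fewer than $\theta N/2$ of them with probability at most $e^{-\theta N/8}$. The group $A$ is cyclic, so there are at most $D(D+1)^{2n^2}=e^{O(b^5)}$ patterns to consider. Since $\theta N\ge b\log^4N/(2c)$ and $b=O(\log N)$, the union bound succeeds for small $c$.
\end{proof}

\begin{corollary}\label{cor:odd}
The network of Theorem \ref{thm:field} has the following properties.
\begin{enumerate}
\item It has no scalar linear solution over $\mathrm{GF}(q)$ for any $q\le D+1$.
\item Let $m=\lfloor\log(D+1)\rfloor$, and let $L$ be an odd multiple of $2^m-1$. Every solution with cyclic $\mathbf G_s$, of any degree, has redundancy $\Omega(N/\log^4N)$.
\item Let $L$ be divisible by all odd integers up to $D$. Every solution of degree $1$, with any $\mathbf G_s$, has redundancy $\Omega(N/\log^5N)$.
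\end{enumerate}
\end{corollary}
\begin{proof}
For 1), take $A=\mathrm{GF}(q)^*$.

For 2), a cyclic code of odd length is a direct sum of minimal ideals, one for each $f$ in some set of factors of $x^L-1$. For each such $f$, the code modulo $f$ must be a scalar solution. By 1), no factor of $x^{2^m-1}-1$ occurs, so $L-L'\ge2^m-1\ge D/2$.

For 3), let the roots of $f$ have odd order $j\le D$. Modulo $f$, the kernels of a degree-$1$ code are zero or lie in a group of order $j$. Hence the average of $\cork_f\M_t/\omega$ over $t$ is at least $\theta/(2w)=1/(32bD)$. These $f$ have total degree $\sum_{j\le D,\,j\text{ odd}}\phi(j)=\Omega(D^2)$. Averaging \eqref{eq:loss} over $t$ gives $L-L'=\Omega(D/b)$.
\end{proof}

\subsection{Arbitrary Degree and Source Encoding}
Part 2) shows that Theorem \ref{thm:free} is nearly optimal for odd $L$ and cyclic $\mathbf G_s$. A general $\mathbf G_s$ might do better, since different factors $f$ may fail at different receivers. The redundancy must nevertheless grow as a power of $N$.

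\begin{theorem}\label{thm:general}
For all large $N$ there are a network with at most $N$ receivers and an integer $m$ such that, whenever $2^m-1$ divides $L$, every $(L',L)$ solution has $L-L'=\Omega(N^{1/6}/\log^5N)$, whatever its degree and source encoding matrix.
\end{theorem}
The proof is in Appendix C.

\section{Optimal Redundancy and Asymptotic Solvability}
To make losses accumulate, we send every receiver's data through many copies of a network in series, without adding receivers.

\begin{lemma}\label{lem:series}
Let $\mathcal N$ be a network of depth $1$ with source dimension $w$ and $N$ receivers, none of which has an outgoing edge. Let $\varepsilon_f\ge0$ be numbers such that every code of degree $\delta$ on $\mathcal N$ satisfies
\[
\frac1N\sum_t\cork_f\M_t\ge\varepsilon_fw\qquad\text{for all }f .
\]
Then for each $\ell\ge1$ there is a network with $N$ receivers and depth at most $2\ell-1$ on which, for every $L$, every $(L',L)$ solution of degree $\delta$ satisfies
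\begin{equation}\label{eq:series}
L-L'\ge\frac12\min\Big\{\ell,\frac{2^a}{3N}\Big\}\sum_{f\mid x^L-1}\varepsilon_f\deg f .
\end{equation}
\end{lemma}
The proof is in Appendix D.

We apply the lemma to the network of Theorem \ref{thm:field} and to the $(\nu,2)$-Combination Network. In the latter, one node receives both source data units and feeds $\nu$ relays, and each pair of relays feeds a receiver. Modulo $f$, the relays hold $\nu$ vectors of $\mathrm{GF}(q)^2$, where $q=2^{\deg f}$. This plane is covered by $q+1$ lines through the origin. For $\nu=4$ and $q=2$, one of the six pairs is dependent, so for every $\delta$ we may take
\begin{equation}\label{eq:four}
\varepsilon_{x+1}=1/12 .
\end{equation}
For $\nu\ge2(q+1)$, convexity shows that the fraction of dependent pairs is at least $(\frac\nu{q+1}-1)/(\nu-1)\ge\frac1{2(q+1)}$. For every $\delta$ we may then take
\begin{equation}\label{eq:comb}
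\varepsilon_f=1/(6q).
\end{equation}

Let $\rho_\delta(N,h)$ be the least $r$ such that, for every $L>r$, every network with at most $N$ receivers and depth at most $h$ has an $(L-r,L)$ solution of degree $\delta$. No restriction is placed on $\mathbf G_s$.

\begin{theorem}\label{thm:opt}
There is a constant $c>0$ such that, for all $N\ge6$ and $h\ge1$,
\begin{align*}
c\,hN/\log^5N&\le\rho_1(N,h)\le h(N-1),\\
c\,h\log N&\le\rho_\delta(N,h)\le h\lfloor\log N\rfloor\qquad\text{for every }\delta>\log N .
\end{align*}
\end{theorem}
\begin{proof}
The upper bounds are Theorem \ref{thm:pad}. For the lower bounds, apply Lemma \ref{lem:series} with $\ell=\lceil h/2\rceil$. Take $L$ large, with $2^a\ge3N\ell$ and with $x^L-1$ divisible by every $f$ used below. Then $L-L'\ge\frac h4\sum_f\varepsilon_f\deg f$. For bounded $N$, \eqref{eq:four} gives both claims, so assume that $N$ is large.

For $\delta=1$, use the network of Theorem \ref{thm:field}. The proof of Corollary \ref{cor:odd} gives $\sum_f\varepsilon_f\deg f=\Omega(N/\log^5N)$.

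For general $\delta$, use the largest $\nu$ with $\binom\nu2\le N$. At least $2^{m-1}$ nonzero elements of $\mathrm{GF}(2^m)$ have degree exactly $m$ over $\F$. By \eqref{eq:comb}, each $m$ with $2(2^m+1)\le\nu$ contributes at least $1/12$ to the sum. There are $\Omega(\log N)$ such $m$.
\end{proof}

By Theorem \ref{thm:pad}, each fixed network approaches rate $1$ as $L$ grows through all integers. The answer changes if the block length must serve all networks with $N$ receivers. Let $\mathsf R_\delta(N,L)$ be the largest rate $L'/L$ attained at degree $\delta$ on every network with at most $N$ receivers.

\begin{theorem}\label{thm:asym}
Let $N\ge6$. For all $L$ and $\delta$,
\[
\mathsf R_\delta(N,L)\le1-\frac1{432L_0},
\]
while $\mathsf R_\delta(N,L)>1-2N/L_0$ for $\delta\ge27N\lceil\log(16NL_0)\rceil$. For every fixed $\delta\ge1$, the rate $\mathsf R_\delta(N,L)$ tends to $1$ along a sequence of block lengths if and only if their odd parts tend to infinity.
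\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:series} to the $(4,2)$-Combination Network with $\ell=2^a$. By \eqref{eq:four}, $L-L'\ge\frac12\cdot\frac{2^a}{18}\cdot\frac1{12}$. This proves the upper bound and the ``only if'' part. The lower bound is Theorem \ref{thm:free}. If $L_0\to\infty$, then the largest prime power dividing $L_0$ tends to infinity, and Proposition \ref{prop:mono} gives the ``if'' part.
\end{proof}

In particular, when $L$ is a power of two, some network with six receivers has no circular-shift solution at a rate above $431/432$, however large $L$ is.

\section{Summary and Concluding Remarks}
We replaced the redundancy $L-\phi(L)$ of \cite{Sun} by bounds that do not grow with $L$. They are less than $2N$ for all odd $L$, and $h\Delta$ for all $L$. The worst-case redundancy over all block lengths is $\Theta(h\log N)$ at degree above $\log N$, and it is $hN$ up to a power of $\log N$ at degree $1$. Scalar multicast codes can require fields of size $N^{1-o(1)}$.

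Three questions remain open. First, for odd $L$, unrestricted degree and unrestricted $\mathbf G_s$, we only place the worst-case redundancy between $N^{1/6-o(1)}$ and $2N$. Second, we do not know whether a redundancy depending only on $N$ is attainable for all odd $L$ at a degree independent of $L$. For small $\delta\ge2$ and deep networks, \eqref{eq:old} can therefore still give more than our results. Third, we have not determined the order of $\rho_\delta(N,h)$ for $2\le\delta\le\log N$, or the power of $\log N$ for $\delta=1$.

\appendix
\subsection{Proof of Lemma \ref{lem:sieve}}
We use the Brun--Hooley sieve \cite{FH}. Fix the sets $B_f$. Let $Q$ be the product of the factors with $N<2^{\deg f}<2N$. These all have the same degree, so $\deg Q<2N$. By the Chinese remainder theorem, some $k_0$ of degree less than $\deg Q$ avoids their sets $B_f$. We seek $k=k_0+Qu$, with $u$ uniform among the polynomials of degree less than $25NM$. For each remaining $f$, call $f$ \emph{bad} if $k\bmod f\in B_f$. This is a condition on $u\bmod f$ that holds for a fraction $p_f\le N2^{-\deg f}\le1/2$ of the residues.

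Group the remaining factors of degree at most $(2N+1)M$ into finitely many blocks:
\[
\mathcal F_0:\ M<\deg f\le(2N+1)M,\qquad\mathcal F_i:\ M/2^i<\deg f\le M/2^{i-1}\quad(i\ge1).
\]
Put $\mu_i=\sum_{f\in\mathcal F_i}p_f$. There are at most $L_0$ factors in all, and at most $2^m/m$ of degree $m$. Hence
\[
\mu_0\le1/16,\qquad\mu_i\le N\quad(i\ge1),\qquad\sum_{i\ge1}\mu_i\le NM .
\]
Let $X_i$ count the bad factors in $\mathcal F_i$, and let $I_i$ be the indicator of $X_i=0$. With $J_0=0$ and $J_i=6N+2i$ for $i\ge1$, define
\[
U_i=\sum_{j=0}^{J_i}(-1)^j\binom{X_i}j,\qquad E_i=\binom{X_i}{J_i+1}.
\]
As $J_i$ is even, the Bonferroni inequalities give $I_i\le U_i\le I_i+E_i$. Telescoping yields
\begin{equation}\label{eq:BH}
\prod_iI_i\ge\prod_iU_i-\sum_iE_i\prod_{j\ne i}U_j .
\end{equation}
Expand the right side in the indicators of the events ``$f$ is bad''. Each term involves factors of total degree at most
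\[
(2N+1)M+\sum_{i\ge1}(6N+2i+1)\frac M{2^{i-1}}=(14N+11)M\le25NM .
\]
The residues of $u$ modulo such factors are uniform and independent. We may therefore compute the expectation of the right side as if all the events were independent, with probabilities $p_f$. In that model,
\[
\mathbb EU_i\ge\prod_{f\in\mathcal F_i}(1-p_f)\ge4^{-\mu_i},\qquad\mathbb EE_i\le\frac{\mu_i^{J_i+1}}{(J_i+1)!}.
\]
The ratio $\mathbb EE_i/\mathbb EU_i$ is less than $1/8$ for $i=0$. For $i\ge1$ it is at most $4^N(e/6)^{J_i+1}\le2^{-2i-5}$. The ratios sum to less than $1/4$. By \eqref{eq:BH}, no block contains a bad factor with probability at least
\[
\tfrac34\,4^{-1/16-NM}>\tfrac12\,4^{-NM}.
\]
Finally, a factor of degree above $(2N+1)M$ is bad with probability at most $N2^{-(2N+1)M}$. The sum over all such factors is at most $4^{-NM}/16$. So for some $u$ no factor is bad, and $\deg k<2N+25NM\le27NM$.\qed

\subsection{Proof of Lemma \ref{lem:cycle}}
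We count closed walks and discard the degenerate ones by log-convexity, a device from work on rainbow cycles \cite{Janzer,KLLT}. For a complex character $\chi$ of $A$, let $\Gamma_\chi=[\chi(\gamma_{ij})/n]_{i,j}$ and $P_\chi=\Gamma_\chi\Gamma_\chi^*$. The matrix $P_\chi$ is positive semidefinite, and its diagonal entries equal $1/n$. Put $S_j=\sum_\chi\tr P_\chi^j$. The trivial character contributes $1$, so $S_b\ge1$. H\"older's inequality, applied to the $n|A|\le2^b$ eigenvalues, gives
\[
S_{b-1}\le(n|A|)^{1/b}S_b^{1-1/b}\le2S_b .
\]

Choose $i_1,j_1,\dots,i_b,j_b$ independently and uniformly. By orthogonality of characters, the resulting closed walk is balanced with probability $S_b/|A|$. For $1\le l\le b-1$, the probability that it is balanced and $i_1=i_{1+l}$ is
\[
\frac1{|A|}\sum_\chi\sum_i(P_\chi^l)_{ii}(P_\chi^{b-l})_{ii}.
\]
The numbers $(P_\chi^l)_{ii}$ are the moments of a measure on $[0,\infty)$, so they are log-convex in $l$. Thus
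\[
(P_\chi^l)_{ii}(P_\chi^{b-l})_{ii}\le(P_\chi)_{ii}(P_\chi^{b-1})_{ii}=\tfrac1n(P_\chi^{b-1})_{ii},
\]
and this probability is at most $S_{b-1}/(n|A|)$. By cyclic symmetry the same bound holds for any two of the indices $i_l$. It also holds for any two of the $j_l$, on using $\Gamma_\chi^*\Gamma_\chi$, which has the same eigenvalues and diagonal.

There are fewer than $b^2$ such pairs. The walk is therefore balanced and repeats a vertex with probability at most $2b^2S_b/(n|A|)=S_b/(2|A|)$. It is a balanced cycle with probability at least $S_b/(2|A|)\ge1/(2|A|)$. Conditioning on its being a cycle can only increase this probability.\qed

\subsection{Proof of Theorem \ref{thm:general}}
Let $q=2^m$ be large, put $D=q-1$, and use the parameters \eqref{eq:par}. Set
\[
\ell=\lceil4/\theta\rceil,\qquad K=\lceil8n^2(\ln q)/\theta\rceil,\qquad\Lambda=\ell^2K^4=O(D^6b^{14}).
\]

\emph{Step 1: a network in which half of the lines fail.} We route along directions in convex position, as in lower bounds for distance preservers \cite{CE}. Let $\mathcal Z=\mathbb Z_{\ell K}\times\mathbb Z_{\ell K^2}$ and $g_i=(i,i^2)$ for $1\le i\le K$. Place a copy of $\mathcal B$ at each $(j,z)$ with $0\le j<\ell$ and $z\in\mathcal Z$, and treat its source as an ordinary node.

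There are $\Lambda$ \emph{lines} $(z,i)$. The line $(z,i)$ visits the copies $(j,z+jg_i)$ for $0\le j<\ell$. Its input consists of $w$ edges entering the source of its first copy. In each copy it visits, the line chooses an independent random view. The $w$ edges from this view enter the source of the next copy on the line. In the last copy, they form the output of the line. Call this network $\mathcal H$.

A path from the input of $(z,i)$ to its output uses directions $g_{i_1},\dots,g_{i_{\ell-1}}$ with sum $(\ell-1)g_i$ in $\mathcal Z$. The moduli are large enough that $\sum_l(i_l-i)=\sum_l(i_l^2-i^2)=0$ in the integers. Hence $\sum_l(i_l-i)^2=0$, and the path follows the line. Under a scalar code over $\mathrm{GF}(q)$, the transfer matrix from the input of a line to its own output is thus a product of $w\times w$ matrices, among them those of its $\ell$ views. It is singular if one of these views is spoiled.

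Fix a pattern over $\mathrm{GF}(q)^*$ in each of the $\ell\Lambda/K$ copies. By Lemma \ref{lem:view}, each line has no spoiled view with probability at most $e^{-\theta\ell}$, independently of the other lines. The probability that, for some choice of patterns, at least half of the lines have no spoiled view is at most
\[
q^{2n^2\ell\Lambda/K}\,2^\Lambda e^{-\theta\ell\Lambda/2}\le\big(2e^{-\theta\ell/4}\big)^\Lambda<1 .
\]
So we can fix the views in such a way that every scalar code over $\mathrm{GF}(q)$ makes at least $\Lambda/2$ lines singular.

\emph{Step 2: a multicast network.} We use the subset arrangement of coded caching \cite{MN}. Take a set $T$ of $2\Lambda$ receivers. For each $W\subset T$ of size $\Lambda-1$, create a node $s_W$ with $w$ edges from $s$ and $w$ edges to each $t\in W$. For each $Y\subset T$ of size $\Lambda$, create a copy $\mathcal H_Y$ of $\mathcal H$ whose lines are labeled by the elements of $Y$. Its line $t$ takes its input from $s_{Y\setminus\{t\}}$ and delivers its output to $t$.

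Here $\omega=w\binom{2\Lambda}{\Lambda-1}$. Receiver $t$ has $w$ incoming edges for each $W$. They come directly from $s_W$ if $t\in W$, and from $\mathcal H_{W\cup\{t\}}$ otherwise. This gives $\omega$ edge-disjoint paths to $t$.

If $t\notin W$, the data sent to $s_W$ reach $t$ only through line $t$ of $\mathcal H_{W\cup\{t\}}$. Indeed, for $Y\ni t$, every other line of $\mathcal H_Y$ is fed by a node $s_{W'}$ with $t\in W'$. The corank of the transfer matrix of $t$ is therefore at least the number of $Y\ni t$ for which line $t$ of $\mathcal H_Y$ is singular. By Step 1, the average corank over $T$ is at least
\[
\frac1{2\Lambda}\cdot\frac\Lambda2\binom{2\Lambda}\Lambda\ge\frac\omega{4w}.
\]
For every $f\mid x^D-1$, a circular-shift code reduces modulo $f$ to a scalar code over a subfield of $\mathrm{GF}(q)$. If $D\mid L$, averaging \eqref{eq:loss} gives $L-L'\ge D/(4w)$. Take the largest $m$ with $2\Lambda\le N$. Then $D=\Omega(N^{1/6}/\log^{7/3}N)$ and $w=O(\log^2N)$, which proves the theorem.\qed

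\subsection{Proof of Lemma \ref{lem:series}}
\emph{Step 1: the network.} Number the receivers of $\mathcal N$ by $1,\dots,N$. Let $Z=2N\ell$ and $B=\{1,\dots,Z\}^N$, and let $e_t$ be the $t$-th unit vector. For $0\le j<\ell$ and $y\in\bigcup_t(B+je_t)$, take a copy $(j,y)$ of $\mathcal N$ with its receiver nodes removed. Merge the sources of the copies with $j=0$ into the new source, so that $\omega=wZ^N$.

For $z\in B$, the \emph{$t$-line} of $z$ consists of the copies $(j,z+je_t)$, $0\le j<\ell$. In a copy on a $t$-line, the $w$ edges that led to receiver $t$ form its \emph{$t$-output}. They now lead to the source of the next copy on that line, or to a new receiver $t$ if $j=\ell-1$. Delete all other edges that led to receivers. The $t$-lines are disjoint and provide $\omega$ edge-disjoint paths to $t$. A directed path has at most one coding edge in a copy with $j=0$, and at most two in each later copy. So the depth is at most $2\ell-1$.

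\emph{Step 2: factorization of $\M_t$.} Fix a code and a receiver $t$. The \emph{input} of a copy means the $w$ data units leaving its source. Let \emph{slice} $c$ consist of the copies $(j,y)$ that lie on $t$-lines and have $y_t=c$. Here $1\le c\le\sigma$, where $\sigma=Z+\ell-1\le3N\ell$.

For $0\le c\le\sigma$, define a vector $X_c$ with one block of length $w$ for each $z\in B$. If $c<z_t$, the block is the input of $(0,z)$. Otherwise it is the $t$-output of the last copy on the $t$-line of $z$ that lies in a slice numbered at most $c$. Thus $X_0$ is what the source sends, and $X_\sigma$ is what $t$ receives.

We claim that the input of each copy $(j,y)$ in slice $c$ is an $\F[x]$-linear function of $X_{c-1}$. For $j=0$ it is a block of $X_{c-1}$. For $j\ge1$, write $y=z+je_t$ with $z\in B$. The copy is fed by the $i$-output of $(j-1,y-e_i)$ for those $i$ with $y-je_i\in B$. For $i=t$, this output is a block of $X_{c-1}$. For $i\ne t$, we have $z_t+j\le Z$ and $z_i-j\ge1$, so $z+e_t-e_i\in B$. Then $(j-1,y-e_i)$ lies on the $t$-line of $z+e_t-e_i$, and hence in slice $c$. The claim follows by induction on $j$.

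Consequently $X_c=X_{c-1}\mathbf A_c\mathbf B_c$, where $\mathbf A_c$ is a square matrix over $\F[x]$ and $\mathbf B_c$ is block diagonal. The blocks of $\mathbf B_c$ are the transfer matrices from input to $t$-output of the copies in slice $c$, together with identity matrices. Hence
\[
\M_t=\mathbf A_1\mathbf B_1\cdots\mathbf A_\sigma\mathbf B_\sigma .
\]

\emph{Step 3: losses add.} Fix $f\mid x^L-1$; its multiplicity is $2^a$. Put $\kappa_c=\cork_f\mathbf B_c$. Let $C$ be the set of the $\min\{2^a,\sigma\}$ indices with the largest $\kappa_c$. Let $\eta_1\le\dots\le\eta_\omega\le\infty$ be the $f$-adic valuations of the invariant factors of $\M_t$, and let exactly $k$ of them be less than $2^a$.

Every $k\times k$ minor of $\mathbf B_c$ has valuation at least $\kappa_c-(\omega-k)$. By the Cauchy--Binet formula,
\[
\eta_1+\dots+\eta_k\ge\sum_{c\in C}\big(\kappa_c-(\omega-k)\big).
\]
The kernel of $\M_t$ on $(\F[x]/(f^{2^a}))^\omega$ therefore has dimension
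\[
\deg f\cdot\big(\eta_1+\dots+\eta_k+(\omega-k)2^a\big)\ge\deg f\sum_{c\in C}\kappa_c\ge\deg f\cdot\min\Big\{1,\frac{2^a}{3N\ell}\Big\}\sum_{c=1}^\sigma\kappa_c .
\]
By the Chinese remainder theorem, $\lambda_t$ is the sum of these dimensions over all $f\mid x^L-1$.

\emph{Step 4: averaging.} A copy $(j,y)$ with $y\in\{j+1,\dots,Z\}^N$ lies on a $t$-line for every $t$, so it carries a full code of degree $\delta$ on $\mathcal N$. For each $j$ there are $(Z-j)^N\ge Z^N/2$ such copies. The average over $t$ of $\sum_c\kappa_c$ is thus at least $\ell(Z^N/2)\varepsilon_fw=\ell\varepsilon_f\omega/2$. Together with Step 3 and the first inequality of \eqref{eq:loss}, this gives \eqref{eq:series}.\qed

\end{document}
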